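\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\HH}{\mathbb H}
\newcommand{\I}{\mathbb I}
\newcommand{\EQ}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\e}{\varepsilon}
\newcommand{\se}{\mathsf e}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\dv}{div}

\title[Zero range processes among ergodic conductances]{Hydrodynamic limit of zero range processes among ergodic random conductances}
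\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the zero range process on the infinite cluster of a stationary ergodic conductance field on $\Z^d$. The conductances may vanish, be unbounded and have infinite range. We prove the quenched hydrodynamic limit, with equation $\partial_t\rho=m\nabla\cdot(\cD\nabla\phi(\rho/m))$, whenever the effective diffusion matrix $\cD$ is finite and positive definite. This covers all supercritical i.i.d.\ nearest neighbor conductances, with no moment condition. For monotone jump rates we need no entropy bound, and for a class of non-monotone rates we need no stochastic domination. We also show that the result fails when $\cD$ is singular and nonzero.

\medskip
\noindent\emph{Key words}: random conductances, zero range process, hydrodynamic limit, homogenization, singular integrals.

\smallskip
\noindent\emph{AMS subject classification}: 60K35, 60K37, 35B27.
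\end{abstract}

\maketitle

\section{Introduction}

A field of random conductances is a basic model for transport in a disordered medium, and much is known about a single walker in such a field. For i.i.d.\ conductances the quenched invariance principle holds on the supercritical cluster without moment conditions \cite{ABDH}. For ergodic conductances the resolvent homogenizes in great generality \cite{F3,F4}. The exclusion process inherits this generality, since duality reduces its hydrodynamic limit to a problem for one walker \cite{F1,F2,F4}.

\smallskip
Much less is known for the zero range process, in which a particle jumps from $x$ to $y$ at rate $g(\eta(x))\omega(x,y)$. Here the hydrodynamic equation is nonlinear, and homogenization must be supplemented by a Replacement Lemma. Gon\c calves and Jara \cite{GJ} treated uniformly elliptic ergodic conductances on a torus. Faggionato \cite{Fa} treated bounded i.i.d.\ nearest neighbor conductances on the supercritical cluster, and we know of no stronger result without ellipticity. In \cite{Fa} the rate $g$ is nondecreasing and Lipschitz. The initial law is dominated by an equilibrium and has entropy $O(N^d)$ with respect to an equilibrium. Uniqueness for the limit equation is assumed.

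\smallskip
We prove the hydrodynamic limit for every ergodic field with a unique infinite cluster and a finite, positive definite effective diffusion matrix. We assume no mixing, no estimate on the geometry of the cluster and no lower bound on the positive conductances. The positivity of the matrix cannot be dropped. We also weaken the hypotheses on the particles. For nondecreasing $g$ we remove the entropy bound together with either the Lipschitz condition or the domination, the latter being replaced by uniform integrability. If the entropy bound is kept and the equilibria have all exponential moments, we remove monotonicity and domination.

\smallskip
The main new step is the Moving Particle Lemma. In \cite{Fa} particles are moved along paths controlled by the chemical distance estimates of \cite{AP}, and this is where independence is used. We use no long paths. We move particles along the stationary divergence free flux of the corrector, whose mean is proportional to $\cD$. The gradient of a locally averaged function of bounded energy is then the sum of a term bounded in $L^1$ and the divergence of a term small in $L^1$. The weak $(1,1)$ inequality for singular integrals turns this into equicontinuity. This last implication is the mechanism of Allard's strong constancy lemma \cite{Al}; see also \cite{DR}. It holds for functions with values in a Hilbert space, which allows us to apply it to the law of the whole particle system. For scalar functions, compactness was obtained in \cite{FHS} under moment conditions on the inverse conductances.

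\smallskip
As in \cite{Fa}, the overall scheme combines the entropy method \cite{GPV,KL} with the corrected empirical measure of \cite{GJ}. From \cite{Fa} we also take the use of $L^1$ homogenization and of the Kipnis--Varadhan inequality. We replace the One Block and Two Blocks estimates by a single balance relation for the occupation numbers. The appendices deal with uniqueness for the limit equation, the infinite volume dynamics and singular diffusion matrices.

\section{Models and results}

\subsection{The environment}
An environment is a symmetric function $\omega:\Z^d\times\Z^d\to[0,\infty)$, $d\ge1$, with $\omega(x,x)=0$ and $\sum_y\omega(x,y)<\infty$ for all $x$. Its law is $\Q$, with expectation $\EQ$, and $\tau_z\omega(x,y)=\omega(x+z,y+z)$. Our first hypothesis is:

\smallskip\noindent
(H1) $\Q$ is stationary and ergodic, and a.s.\ the bonds of positive conductance form exactly one infinite cluster $\cC=\cC(\omega)$.

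\smallskip\noindent
Put $m=\Q(0\in\cC)>0$ and $c(x,y)=\omega(x,y)\I(x\in\cC)$. The effective diffusion matrix is given by
\begin{equation}\label{var}
a\cdot\cD a=\frac1{2m}\inf_{\psi\in L^d(\Q)}\EQ\sum_z c(0,z)\bigl(a\cdot z+\psi(\tau_z\omega)-\psi(\omega)\bigr)^2,\qquad a\in\R^d.
\end{equation}
Our second hypothesis is:

\smallskip\noindent
(H2) The right hand side of \eqref{var} is finite and positive for all $a\neq0$.

\smallskip
When finite, this expression is a quadratic form (see Section \ref{sMP}). If $\EQ\sum_zc(0,z)|z|^2<\infty$, it is finite, and truncation shows that bounded $\psi$ give the same infimum. Thus $\cD$ is the usual matrix, the one used in \cite{Fa}.

We give two classes of nearest neighbor examples. First, let the field be ergodic with $\EQ[\omega(0,e)+\omega(0,e)^{-1}]<\infty$ for $|e|=1$. Then (H2) follows from the Schwarz inequality.

Second, let $d\ge2$ and let the conductances be i.i.d.\ in $[0,\infty)$, with $\Q(\omega(0,e)>0)$ supercritical. Then (H1) is classical. Positivity in (H2) follows by comparison with $\omega\wedge1$, for which it is known \cite{F1,Fa}. For finiteness, choose $L$ with $2d\,\Q(\omega(0,e)>L)<1$, and let $\psi(\omega)\in\R^d$ be the barycenter of the cluster of the origin formed by the bonds with $\omega>L$. This variable has all moments, and $z+\psi(\tau_z\omega)-\psi(\omega)=0$ when $\omega(0,z)>L$. Hence $a\cdot\psi$ gives a finite value in \eqref{var}.

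\subsection{The zero range process on the infinite cluster}
Let $\N=\{0,1,\dots\}$ and let $g:\N\to[0,\infty)$ vanish exactly at $0$. Put
\[
g^*=\sup_k|g(k+1)-g(k)|\in(0,\infty],\qquad Z(\varphi)=\sum_{k\ge0}\frac{\varphi^k}{g(1)\cdots g(k)},
\]
and let $\varphi_c$ be the radius of convergence of $Z$. Throughout, either $g$ is nondecreasing, so that $\varphi_c=\sup g$, or $\varphi_c=\infty$. In both cases $Z(\varphi)<\infty$ if and only if $\varphi<\varphi_c$.

For such $\varphi$, the normalized terms of the series form a probability on $\N$. Its mean is an increasing bijection from $[0,\varphi_c)$ to $[0,\infty)$ \cite[Section 2.3]{KL}. We call $\phi$ the inverse function, which is analytic with $\phi'>0$. We call $\nu_\rho$ the product measure whose marginals have parameter $\varphi=\phi(\rho)$. These marginals have some finite exponential moment, and all of them if $\varphi_c=\infty$. Under $\nu_\rho$, both the mean of $g(\eta(x))$ and its covariance with $\eta(x)$ equal $\phi(\rho)$. Since $\phi'=\phi/\mathrm{Var}(\eta(x))$, it follows that $\phi'\le g^*$.

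Let $\Lambda_n=[-n,n]^d\cap\Z^d$. For $\eta\in\N^{\cC}$ define
\[
\cL^nf(\eta)=\sum_{x,y\in\cC\cap\Lambda_n}c(x,y)g(\eta(x))\bigl[f(\eta-\delta_x+\delta_y)-f(\eta)\bigr].
\]
Every $\nu_\rho$ is reversible for $\cL^n$. Given a law $\mu^N$ on $\N^\cC$, let $\PP^n_{\omega,\mu^N}$ be the law on $D([0,\infty),\N)^{\cC}$ of the process with generator $N^2\cL^n$ started from $\mu^N$. We denote by $\PP_{\omega,\mu^N}$ any limit point of these laws as $n\to\infty$. Appendix \ref{aDyn} shows that limit points exist under the hypotheses below. It also shows that for nondecreasing $g$ the limit is unique and is the usual zero range process on $\cC$.

\subsection{The hydrodynamic limit}
Write $\cA=\nabla\cdot\cD\nabla$ and $\Phi(s)=m\phi(s/m)$. A function $\rho_t(r)\ge0$ is a \emph{weak solution} of
\begin{equation}\label{pde}
\partial_t\rho=\cA\Phi(\rho)
\end{equation}
with datum $\rho_0$ if $\rho$ and $\Phi(\rho)$ are locally integrable and, for all $G\in C_c^\infty(\R^d)$ and a.e.\ $t$,
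\[
\int G\rho_t\,dr=\int G\rho_0\,dr+\int_0^t\!\int\Phi(\rho_s)\cA G\,dr\,ds .
\]
For bounded solutions we take the version for which this holds at all times. Every bounded datum has exactly one bounded weak solution (Appendix \ref{aU}).

The empirical measure $\pi^N_t=N^{-d}\sum_{x\in\cC}\eta_t(x)\delta_{x/N}$ belongs to the space $\cM$ of Radon measures on $\R^d$, with the vague topology.

\begin{Th}\label{main}
Assume {\rm(H1)} and {\rm(H2)}. There is a set of environments of full $\Q$-measure on which the following is true. Let $\rho_0:\R^d\to[0,\infty)$ be bounded and Borel. Let $\mu^N$ be laws on $\N^{\cC}$ under which $\pi_0^N\to\rho_0\,dr$ in probability. Assume one of the following:
\begin{itemize}
\item[(A)] $g$ is nondecreasing, and all $\mu^N$ are stochastically dominated by $\nu_{\bar\rho}$ for some $\bar\rho>0$;
\item[(B)] $g$ is nondecreasing, $g^*<\infty$, and
\[
\lim_{K\to\infty}\sup_{N,x}\mu^N\bigl[\eta(x)\I(\eta(x)>K)\bigr]=0;
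\]
\item[(C)] $g^*<\infty$, $\varphi_c=\infty$, and $H(\mu^N|\nu_{\bar\rho})\le C_0N^d$ for some $\bar\rho,C_0>0$.
\end{itemize}
Let $\rho$ be the bounded weak solution of \eqref{pde} with datum $\rho_0$. Then, for all $T,\delta>0$ and $G\in C_c(\R^d)$,
\begin{equation}\label{hl}
\lim_{N\to\infty}\PP_{\omega,\mu^N}\Bigl(\sup_{t\le T}\Bigl|\pi^N_t[G]-\int G\rho_t\,dr\Bigr|>\delta\Bigr)=0 .
\end{equation}
\end{Th}

Each of the cases (A) and (B) contains the main theorem of \cite{Fa}. Case (A) allows rates of arbitrary growth. It also allows the local equilibrium associated with any bounded, locally Riemann integrable profile, including the step profiles and compactly supported profiles that the entropy bound excludes. Case (B) allows deterministic configurations with bounded occupation numbers. In case (C) the process need not be attractive, but we do not remove the entropy bound there.

Positivity of $\cD$ is not needed for the exclusion process \cite{F2}. Here it is needed for every nonlinear monotone rate.

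\begin{Pro}\label{sharp}
Assume {\rm(H1)}, and let $\cD$ be finite, nonzero and singular. Let $g$ be nondecreasing and not of the form $g(k)=g(1)k$. Then for a.e.\ $\omega$ there are $\rho_0$ and $\mu^N$ as in case {\rm(A)} such that no bounded weak solution with datum $\rho_0$ satisfies the conclusion of Theorem \ref{main}.
\end{Pro}

For an example on $\Z^2$, give conductance $1$ to the horizontal bonds and $a_j$ to the bonds between rows $j$ and $j+1$, where the $a_j\in(0,1]$ are i.i.d.\ with $\EQ[1/a_0]=\infty$.

\section{Tightness of $\{\pi^N_t\}_{t\in[0,T]}$}

We first reduce the problem to finite systems. Let $n_N\ge N^2$ be integers so large that
\begin{equation}\label{nN}
N^2\sum_{x\in\Lambda_{N^2}}\sum_{y\notin\Lambda_{n_N}}c(x,y)\le1 .
\end{equation}
The paths for which the deviation in \eqref{hl} exceeds $\delta$ at some time $t<T+1$ form an open set. For arbitrarily large $n$, its probability under $\PP_{\omega,\mu^N}$ is therefore at most $1/N$ plus its probability under $\PP^n_{\omega,\mu^N}$. So it suffices to prove \eqref{hl} for $\PP:=\PP^{n_N}_{\omega,\mu^N}$, for all $T$ and every sequence satisfying \eqref{nN}. The exceptional environments will not depend on the sequence.

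From now on configurations and functions live on $V_N=\cC\cap\Lambda_{n_N}$. We put $(u,v)=N^{-d}\sum_{x\in V_N}u(x)v(x)$ and write $\|\cdot\|_p$ for the corresponding norms. Define
\begin{align*}
\LL_Nu(x)&=N^2\sum_{y\in V_N}c(x,y)[u(y)-u(x)],\qquad P_t=e^{t\LL_N},\\
\cE_N(u)&=\tfrac12N^{2-d}\sum_{x,y\in V_N}c(x,y)|u(y)-u(x)|^2 .
\end{align*}
The generator maps $(u,\eta)$ to $(\LL_Nu,g(\eta))$. A function $G$ on $\R^d$ is identified with $x\mapsto G(x/N)$. Cubes are half open and parallel to the axes. Constants $C$ may change from line to line and never depend on $N$.

The facts on homogenization that we need are collected in the next lemma, proved in Section \ref{sHom}.

\begin{Le}\label{hom}
The following holds for a.e.\ $\omega$.

{\rm(i)} For each cube $Q$ there are functions $W=W_N^Q:V_N\to[0,1]$ with $W=1$ on $V_N\cap NQ$, $\LL_NW\le W$ and
\[
\limsup_N\|W\|_1\le C,\qquad\lim_{R\to\infty}\limsup_N\|W\I_{\Lambda_{RN}^c}\|_1=0 .
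\]
The constant $C$ depends on $Q$ only through its side length.

{\rm(ii)} Given $G\in C_c^\infty(\R^d)$, let $G_N$ solve $G_N-\LL_NG_N=G-\cA G$. There are a cube $Q$ and functions $H_N$ such that, for large $N$,
\[
|G_N-G|\le H_N\le CW_N^Q,\qquad\cE_N(G_N)+\cE_N(H_N)\le C,
\]
and $\|H_N\|_1\to0$.
\end{Le}

In cases (A) and (B) we use the basic coupling. To each ordered pair $(x,y)$ attach a Poisson process on $[0,\infty)^2$ of intensity $N^2c(x,y)$. A point $(t,s)$ moves a particle from $x$ to $y$ at time $t$ if $s<g(\eta_{t-}(x))$. This construction preserves the order of configurations.

Let $\xi_t$ be the stationary process with law $\nu_{\bar\rho}$. In case (A) we take $\xi_0\ge\eta_0$. In case (B) we take $\xi_0$ independent of $\eta_0$, and $\bar\rho$ is a free parameter. Let $\eta'_t$ start from $\eta_0\wedge\xi_0$, and put $\beta_t=\eta_t-\eta'_t\ge0$. Then $\eta_t\le\xi_t+\beta_t$, and $\beta=0$ in case (A).

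In case (B), the quantity $\alpha(\bar\rho)=\sup_{N,x}\E\beta_0(x)$ tends to $0$ as $\bar\rho\to\infty$. This follows from uniform integrability, since $\nu_{\bar\rho}(\eta(x)\le K)\to0$ for each $K$. For $W=W_N^Q$ we have $(\LL_NW,g(\eta_t)-g(\eta_t'))\le g^*(W,\beta_t)$, so $e^{-g^*t}(W,\beta_t)$ is a nonnegative supermartingale. Hence, for large $N$ and all $\delta>0$,
\begin{equation}\label{beta}
\sup_{t\le T}\E(W,\beta_t)+\delta\,\PP\Bigl(\sup_{t\le T}(W,\beta_t)>\delta\Bigr)\le C\alpha(\bar\rho),
\end{equation}
with $C$ independent of $\bar\rho$ and of the position of $Q$.

\begin{Le}\label{comp}
Let $\eta^1_t\le\eta^2_t$ be coupled processes with finite mean, and put $w_t=\E[\eta^2_t-\eta^1_t]$ and $z_t=\E[g(\eta_t^2)-g(\eta_t^1)]$. Suppose that $0\le z_t\le Lw_t+a$ for all $t$, with constants $L,a\ge0$. Then, for $W=W_N^Q$,
\[
\int_0^tz_s\,ds\le at+\int_0^{Lt}P_sw_0\,ds,\qquad(W,w_t)\le e^{Lt}(W,w_0)+at\|W\|_1 .
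\]
\end{Le}

\begin{proof}
Put $O_t=\int_0^tz_s\,ds$. Dynkin's formula gives $w_t=w_0+\LL_NO_t$. Hence $\frac{d}{ds}P_{L(t-s)}O_s\le P_{L(t-s)}(Lw_0+a)$, and integration gives the first bound. Next,
\[
(W,w_t)=(W,w_0)+(\LL_NW,O_t)\le(W,w_0)+(W,O_t).
\]
Insert the first bound and use $P_sW\le e^sW$.
\end{proof}

Put $g_K(k)=(k+g(k))\I(k>K)$. In case (B) the lemma applies with $L=g^*$ and $a=0$. For any nondecreasing $g$, if $\eta^2\le\xi$, it applies with $L=g(K)$ and $a=\nu_{\bar\rho}[g_K]$.

\begin{Le}\label{ui}
{\rm(i)} There are finite numbers $\kappa(K)$, $K\in\N$, tending to $0$, such that for every unit cube $Q$
\[
\limsup_N\E\int_0^T(\I_Q,g_K(\eta_t))\,dt\le\kappa(K).
\]
{\rm(ii)} If $0\le h_N\le1$ and $\|h_N\|_1\to0$, then $\E\int_0^T(h_N,g(\eta_t))\,dt\to0$.
\end{Le}

\begin{proof}
In case (A) both claims follow from $\eta_t\le\xi_t$.

In case (B) we have $g_K(\eta)\le2(1+g^*)[\xi\I(\xi>K/2)+\beta]$. By \eqref{beta}, claim (i) follows on choosing first $\bar\rho$ and then $K$ large. Lemma \ref{comp} with $\eta^1=0$ bounds $\int_0^T\E g(\eta_t(x))dt$ uniformly in $N$ and $x$, which gives (ii).

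In case (C) the entropy does not increase in time. Let $f\ge0$ have at most linear growth, let $0\le h\le1$ and let $\gamma>0$. The entropy inequality and Jensen's inequality give
\[
\E(h,f(\eta_t))\le\gamma^{-1}\bigl(C_0+\|h\|_1\log\nu_{\bar\rho}[e^{\gamma f}]\bigr).
\]
For (i) take $f=g_K$, and let $K\to\infty$ and then $\gamma\to\infty$. For (ii) take $f=g$, and let $N\to\infty$ and then $\gamma\to\infty$.
\end{proof}

\begin{Le}\label{sup}
For $G\in C_c^\infty(\R^d)$, $\sup_{t\le T}|(G_N-G,\eta_t)|\to0$ in probability.
\end{Le}

\begin{proof}
After multiplying $G$ by a constant we may assume $H_N\le W_N^Q\le1$. Write $\nu=\nu_{\bar\rho}$. The Dirichlet form of the process is
\begin{equation}\label{df}
\mathfrak D(F)=\tfrac12\phi(\bar\rho)N^2\sum_{x,y\in V_N}c(x,y)\,\nu\bigl[(F(\eta+\delta_x)-F(\eta+\delta_y))^2\bigr].
\end{equation}
For the stationary process $\xi$, the Kipnis--Varadhan inequality \cite[Appendix 1, Theorem 11.1]{KL} states that
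\[
\PP\Bigl(\sup_{t\le T}|F(\xi_t)|\ge a\Bigr)\le\frac ea\sqrt{\nu[F^2]+T\mathfrak D(F)} .
\]
Take $F=\exp\{\gamma N^d(H_N,\eta)\}$, where $\gamma>0$ and $\nu[e^{2\gamma\eta(x)}]<\infty$. Then $\nu[F^2]\le e^{CN^d\|H_N\|_1}$ and
\[
\mathfrak D(F)=\phi(\bar\rho)\nu[F^2]N^d\cE_N(e^{\gamma H_N})\le CN^d\nu[F^2].
\]
Therefore
\begin{equation}\label{kv}
\PP\Bigl(\sup_{t\le T}(H_N,\xi_t)>\delta\Bigr)\le e^{-\gamma\delta N^d+o(N^d)} .
\end{equation}
This settles case (A). With \eqref{beta} and $\bar\rho\to\infty$ it settles case (B). In case (C), \eqref{kv} and the entropy inequality on path space give
\[
\limsup_N\PP\Bigl(\sup_{t\le T}(H_N,\eta_t)>\delta\Bigr)\le\frac{C_0}{\gamma\delta},
\]
and $\gamma$ is arbitrary.
\end{proof}

\begin{Le}\label{tight}
For $G\in C_c^\infty(\R^d)$, in probability,
\begin{equation}\label{weakN}
\sup_{t\le T}\Bigl|\pi_t^N[G]-\pi_0^N[G]-\int_0^t(\cA G,g(\eta_s))\,ds\Bigr|\longrightarrow0 .
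\end{equation}
The sequence $\pi^N$ is tight in $D([0,T],\cM)$. Any limit $\pi$ is a.s.\ continuous and satisfies $\pi_t(dr)dt=\varrho_t(r)\,dr\,dt$, with
\begin{equation}\label{growth}
\int_0^T\!\int\varrho_t(r)(1+|r|)^{-d-1}dr\,dt<\infty .
\end{equation}
In case {\rm(A)}, $\varrho\le m\bar\rho$.
\end{Le}

\begin{proof}
The martingale $M_t=(G_N,\eta_t)-(G_N,\eta_0)-\int_0^t(\LL_NG_N,g(\eta_s))ds$ satisfies
\[
\E M_T^2\le2\cE_N(G_N)\max_{x\in V_N}N^{-d}\,\E\int_0^Tg(\eta_t(x))\,dt .
\]
This tends to $0$ by Lemma \ref{ui}(ii), applied to the indicator of a maximizing site. Moreover $\LL_NG_N=\cA G+(G_N-G)$. So \eqref{weakN} follows from Doob's inequality and Lemmas \ref{ui}(ii) and \ref{sup}.

By Lemma \ref{ui}(i), the increments of the integral in \eqref{weakN} are bounded by $C_K|t-s|$ plus a random variable, not depending on $s,t$, whose mean is asymptotically at most $C\kappa(K)$. Hence each $\pi^N[G]$ is tight with continuous limits, and so is $\pi^N$.

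Split $\pi^N_t$ according to whether $\eta_t(x)\le K$ or not. In the limit, $\pi_t(dr)dt$ is bounded by $K\,dr\,dt$ plus a measure whose mean mass on $[0,T]\times Q$ is at most $C\kappa(K)$, uniformly over unit cubes $Q$. This gives absolute continuity and \eqref{growth}. The last claim follows from $\eta_t\le\xi_t$.
\end{proof}

\section{The Replacement Lemma}

It remains to express the integral in \eqref{weakN} through $\pi^N$. Let $M$ and $1/\e$ be positive integers, and divide $[-M,M)^d$ into cubes $Q$ of side $\e$. We write $\Av_Q$ for the average over these cubes. Put $B_Q=\cC\cap NQ$; by ergodicity, $N^{-d}|B_Q|\to m\e^d$. The distribution of the occupation numbers in $B_Q$ is
\[
\se_Q^\eta(k)=\frac1{|B_Q|}\sum_{x\in B_Q}\I(\eta(x)=k).
\]
For a probability $\se$ on $\N$ we write $\se[f]=\sum_kf(k)\se(k)$.

Put $\tilde\phi=\phi(\cdot\wedge\bar\rho)$ in case (A) and $\tilde\phi=\phi$ otherwise, and let $\tilde\Phi(s)=m\tilde\phi(s/m)$. These functions are Lipschitz and nondecreasing.

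\begin{Le}[Replacement Lemma]\label{rep}
For a.e.\ $\omega$ and all $M$,
\[
\lim_{\e\to0}\limsup_N\E\int_0^T\Av_Q\bigl|\se_Q^{\eta_t}[g]-\tilde\phi(\se_Q^{\eta_t}[\id])\bigr|\,dt=0 .
\]
\end{Le}

We first derive the theorem from this lemma.

\begin{proof}[Proof of Theorem \ref{main}]
Let $G\in C_c^\infty((-M,M)^d)$, let $r_Q$ be the center of $Q$, and put
\[
\Xi_\e(\pi)=1\wedge\sup_{t\le T}\Bigl|\pi_t[G]-\pi_0[G]-\int_0^t\sum_Q\e^d\cA G(r_Q)\,\tilde\Phi\bigl(\e^{-d}\pi_s(Q)\bigr)ds\Bigr| .
\]
By Lemma \ref{ui}(i), replacing $\cA G$ by $\cA G(r_Q)$ on each $Q$ in \eqref{weakN} costs $O(\e)$ in mean. Lemma \ref{rep} and the limit $N^{-d}|B_Q|\to m\e^d$ then give $\lim_\e\limsup_N\E\,\Xi_\e(\pi^N)=0$.

Let $\pi$ be a limit of $\pi^N$. By Lemma \ref{tight}, $\Xi_\e$ is a.s.\ continuous at $\pi$, so $\Xi_\e(\pi)\to0$ in mean. The averages of $\varrho$ over the cubes $Q$ converge to $\varrho$ in $L^1([0,T]\times[-M,M)^d)$. Using a countable dense family of test functions, we see that $\varrho$ is a.s.\ a weak solution with nonlinearity $\tilde\Phi$ and datum $\rho_0$.

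The same is true of $\rho$, because in case (A) we have $\rho\le\|\rho_0\|_\infty\le m\bar\rho$. By \eqref{growth} and Lemma \ref{uniq}, $\varrho=\rho$ a.e. Thus $\pi^N$ converges in law to the continuous deterministic path $\rho_t\,dr$, which implies \eqref{hl}.
\end{proof}

The marginals of the measures $\nu_\rho$ annihilate the polynomials
\[
Y_{jk}(\se)=g(k+1)\se(k+1)\se(j)-g(j+1)\se(j+1)\se(k),\qquad j,k\in\N .
\]
We reduce the Replacement Lemma to the statement that the occupation numbers nearly satisfy these relations.

\begin{Le}[Balance estimate]\label{bal}
For a.e.\ $\omega$ and all $M,j,k$,
\[
\lim_{\e\to0}\limsup_N\E\int_0^T\Av_QY_{jk}(\se_Q^{\eta_t})^2\,dt=0 .
\]
\end{Le}

\begin{proof}[Proof of Lemma \ref{rep}]
Choose $t$ and $Q$ uniformly at random. Regard $\se=\se_Q^{\eta_t}$ as a random element of the Banach space with norm $\sum_k(1+k+g(k))|\se(k)|$. The function $\Delta(\se)=|\se[g]-\tilde\phi(\se[\id])|$ is continuous on the probabilities in this space and is bounded by a multiple of the norm.

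By Lemma \ref{ui}(i), $\limsup_N\E\,\se[g_K]\le C\kappa(K)$, with $C$ independent of $\e$. Take a diagonal sequence $\e_p\to0$, $N_p\to\infty$ along which the iterated upper limit of $\E\Delta(\se)$ is attained. We may require that along it $\limsup_p\E\,\se[g_K]\le C\kappa(K)$ for all $K$, and $\E Y_{jk}(\se)^2\to0$ for all $j,k$. In case (A), the law of large numbers for $\xi$ lets us also require $\PP(\se[\id]>\bar\rho+1/p)\to0$.

The tail bounds make this sequence tight, with uniformly integrable norms. Any limit $\se$ is a probability with $\se[g]<\infty$ and $Y_{jk}(\se)=0$ for all $j,k$. Summing over $j$ gives
\[
g(k+1)\se(k+1)=\se[g]\,\se(k).
\]
Hence $Z(\se[g])<\infty$, and $\se$ is the equilibrium marginal with parameter $\se[g]$. Thus $\se[g]=\phi(\se[\id])$. In case (A) also $\se[\id]\le\bar\rho$. So $\Delta(\se)=0$ a.s.\ in all cases.
\end{proof}

The Balance estimate rests on the next result, which concerns only the environment and is proved in Section \ref{sMP}. Let $|\cdot|$ also denote the norm of the Hilbert space $\ell^2$. Let $\Upsilon_{N,K}$ be the set of maps $u:V_N\to\ell^2$ with $|u|\le K$ and $\cE_N(u)\le K$.

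\begin{Le}[Moving Particle Lemma]\label{mp}
For a.e.\ $\omega$ and all $M,K$,
\[
\lim_{\e\to0}\limsup_N\sup_{u\in\Upsilon_{N,K}}\max_{z\in\Lambda_{\e N}}\frac1{N^d}\sum_{\substack{x\in\Lambda_{MN}:\\x,\,x+z\in\cC}}|u(x+z)-u(x)|=0 .
\]
\end{Le}

\begin{proof}[Proof of Lemma \ref{bal}]
\emph{Step 1.} Suppose that the initial law has entropy at most $C_0N^d$ with respect to $\nu=\nu_{\bar\rho}$, and that Lemma \ref{ui}(i) holds. This covers case (C).

Let $P=f\nu$ be the law of $\eta_t$ averaged over $t\in[0,T]$. Entropy production and convexity give $\mathfrak D(\sqrt f)\le C_0N^d/T$ \cite[Section 5.2]{KL}. For $x\in V_N$ define a finite measure on the countable set $\N^{V_N}$ by
\[
q_x(\eta)=g(\eta(x)+1)P(\eta+\delta_x)=\phi(\bar\rho)\nu(\eta)f(\eta+\delta_x).
\]
By \eqref{df}, the map $x\mapsto\sqrt{q_x}\in\ell^2(\N^{V_N})$ has energy $\cE_N$ at most $C_0/T$.

Fix $K\ge1$ and put $L=\max_{i\le K}g(i)$. Let $u(x)$ be the projection of $\sqrt{q_x}$ onto the ball of radius $\sqrt L$. Projection does not increase the energy. Since $q_x$ has mass $P[g(\eta(x))]$,
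\[
\|q_x-u(x)^2\|_{\ell^1}=\bigl(P[g(\eta(x))]-L\bigr)_+\le P[g_K(\eta(x))].
\]
Therefore
\[
\|q_x-q_y\|_{\ell^1}\le2\sqrt L\,|u(x)-u(y)|+P[g_K(\eta(x))]+P[g_K(\eta(y))].
\]
Apply Lemmas \ref{mp} and \ref{ui}(i), and then let $K\to\infty$. We obtain
\begin{equation}\label{tv}
\lim_{\e\to0}\limsup_N\Av_Q\frac1{|B_Q|^2}\sum_{x,y\in B_Q}\|q_x-q_y\|_{\ell^1}=0 .
\end{equation}

Write $Y(\eta)=Y_{jk}(\se_Q^\eta)$. This function is bounded, and it changes by $O(1/|B_Q|)$ when one particle is removed. For $x\ne y$ in $B_Q$ put $F_{xy}(\eta)=\I(\eta(x)=k,\eta(y)=j)Y(\eta)$. Then
\begin{align*}
q_x[F_{xy}]&=g(k+1)\,P\bigl[\I(\eta(x)=k+1,\eta(y)=j)\,Y(\eta-\delta_x)\bigr],\\
q_y[F_{xy}]&=g(j+1)\,P\bigl[\I(\eta(x)=k,\eta(y)=j+1)\,Y(\eta-\delta_y)\bigr].
\end{align*}
Subtracting and summing, we find
\[
P[Y^2]=\frac1{|B_Q|^2}\sum_{x\neq y}(q_x-q_y)[F_{xy}]+O(1/|B_Q|).
\]
The claim follows from \eqref{tv}.

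\emph{Step 2.} In cases (A) and (B), fix $R$. Let $\zeta_t$ start from the configuration equal to $\eta'_0$ in $\Lambda_{RN}$ and to $\xi_0$ outside. Then $\eta'_t\le\zeta_t\le\xi_t$, so Lemma \ref{ui}(i) holds for $\zeta$.

We check the entropy bound. Let $\mathsf p$ be the marginal of $\nu_{\bar\rho}$ at one site. Outside $\Lambda_{RN}$ the law of $\zeta_0$ is $\nu_{\bar\rho}$, and the probability of a configuration is at most that of its outer part. So the relative entropy of $\zeta_0$ is at most
\[
\sum_{x\in\cC\cap\Lambda_{RN}}\E[-\log\mathsf p(\zeta_0(x))].
\]
Since $g(i)\ge g(1)$ for $i\ge1$, we have $-\log\mathsf p(i)\le-\log\mathsf p(i')+Ci'$ whenever $i\le i'$. A law on $\N$ with finite mean has finite Shannon entropy. As $\zeta_0\le\xi_0$, the sum is $O(N^d)$, and Step 1 applies to $\zeta$.

Let $W$ be the function of Lemma \ref{hom}(i) for $[-M,M)^d$. For large $N$, and with $C$ independent of $\e$,
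\[
\Av_Q\bigl|Y_{jk}(\se_Q^{\eta_t})^2-Y_{jk}(\se_Q^{\zeta_t})^2\bigr|\le C(W,\beta_t)+C(W,\zeta_t-\eta'_t).
\]
The first term vanishes in case (A), and is controlled by \eqref{beta} in case (B). By Lemma \ref{comp},
\[
\E(W,\zeta_t-\eta_t')\le e^{g(K)T}\bar\rho\,\|W\I_{\Lambda_{RN}^c}\|_1+T\nu_{\bar\rho}[g_K]\,\|W\|_1 .
\]
Let successively $N\to\infty$, $\e\to0$, $R\to\infty$, $K\to\infty$ and, in case (B), $\bar\rho\to\infty$.
\end{proof}

\section{Proof of the Moving Particle Lemma}\label{sMP}

We use the ergodic theorem in the following form. If $F\in L^1(\Q)$, then a.s.
\[
N^{-d}\sum_xF(\tau_x\omega)G(x/N)\longrightarrow\EQ[F]\int G\,dr
\]
for all $G$ that are in $C_c(\R^d)$ or are indicators of cubes. It will be applied to countably many $F$, all determined by $\Q$.

We begin with the classical construction of the corrector and its flux (cf.\ \cite{JKO}). Let $\HH$ be the Hilbert space of functions $v(\omega,z)$ with scalar product
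\[
\langle v,v'\rangle=\tfrac12\EQ\sum_zc(0,z)v(\omega,z)v'(\omega,z).
\]
Put $\nabla\psi(\omega,z)=\psi(\tau_z\omega)-\psi(\omega)$, and let $\HH_0$ be the closure of $\{\nabla\psi:\psi\in L^d(\Q)\}\cap\HH$. Since \eqref{var} is finite, there is $\psi^0\in L^d(\Q;\R^d)$ with $v^0:=z+\nabla\psi^0\in\HH^d$. Let $v_i$ be the projection of $v^0_i$ onto $\HH_0^\perp$. Then \eqref{var} is a quadratic form, and
\begin{equation}\label{Dij}
m\cD_{ij}=\langle v_i,v_j\rangle=\langle v_i,v_j^0\rangle .
\end{equation}
Fix $\psi^p\in L^d(\Q;\R^d)$, $p\ge1$, such that $v^p:=z+\nabla\psi^p\to v$ in $\HH^d$. For $p\ge0$ put $X^p(x)=x+\psi^p(\tau_x\omega)$, and write $X=X^0$. By the Borel--Cantelli lemma, a.s.
\begin{equation}\label{subl}
|X^p(x)-x|=o(|x|)\qquad\text{as }|x|\to\infty .
\end{equation}
This is the reason for the exponent $d$ in \eqref{var}.

The flux is $J(x,y)=c(x,y)v(\tau_x\omega,y-x)\in\R^d$. It is absolutely summable in $y$ by the Schwarz inequality, and a.s.
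\begin{equation}\label{flux}
J(x,y)=-J(y,x),\qquad\sum_yJ(x,y)=0 .
\end{equation}
The first identity holds with $v^p$ in place of $v$ and passes to the limit. For the second, let $\psi$ be bounded and supported in $\{\sum_zc(0,z)\le L\}$. Then $\nabla\psi\in\HH_0$, so $0=\langle v_i,\nabla\psi\rangle=-\EQ[\psi\sum_zJ_i(0,z)]$. Both $\psi$ and $L$ are arbitrary.

Fix $K$, and extend each $u\in\Upsilon_{N,K}$ by zero to $\Z^d$. By \eqref{nN},
\begin{equation}\label{locen}
\tfrac12N^{2-d}\sum_{x\in\Lambda_{N^2}}\sum_{y\in\Z^d}c(x,y)|u(y)-u(x)|^2\le\cE_N(u)+K^2N^{-d}.
\end{equation}
Put $b(x)=\frac N2\sum_yJ(x,y)[u(y)-u(x)]\in(\ell^2)^d$. By the Schwarz inequality, \eqref{locen} and the ergodic theorem, for each $M$
\begin{equation}\label{bb}
N^{-d}\sum_{x\in\Lambda_{MN}}|b(x)|\le C,
\end{equation}
uniformly in $u\in\Upsilon_{N,K}$, for large $N$.

We next show that $u$ is nearly constant on most microscopic boxes. For an integer $\ell\ge1$, let $\mathrm{osc}_\ell(y)$ be the diameter of $u(\cC\cap(y+\Lambda_\ell))$.

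\begin{Le}\label{osc}
For fixed $\ell$ and $M$, $N^{-d}\sum_{y\in\Lambda_{MN}}\mathrm{osc}_\ell(y)\to0$, uniformly in $u\in\Upsilon_{N,K}$.
\end{Le}

\begin{proof}
Let $E_L$ be the event that any two points of $\cC\cap\Lambda_\ell$ are joined inside $\Lambda_L$ by bonds of conductance at least $1/L$. Since $\cC$ is connected, $\Q(E_L)\to1$. If $\tau_y\omega\in E_L$, then
\[
\mathrm{osc}_\ell(y)^2\le C_L\sum_{x,x'\in y+\Lambda_L}c(x,x')|u(x)-u(x')|^2 .
\]
By the Schwarz inequality such $y$ contribute $O(1/N)$. The others contribute at most $C\Q(E_L^c)$ in the limit.
\end{proof}

Fix a smooth probability density $\vartheta$ supported in $[-1,1]^d$, and put $\vartheta_\ell=\ell^{-d}\vartheta(\cdot/\ell)$. Call a function of $r\in\R^d$, depending on $N,\ell,u$, \emph{negligible} if for every cube $Q$
\[
\lim_{\ell\to\infty}\limsup_N\sup_{u\in\Upsilon_{N,K}}\|\cdot\|_{L^1(Q)}=0 .
\]
Let $\sigma=\sigma_\omega$ be a random signed measure on $\R^d$ which vanishes when $0\notin\cC$ and satisfies $\EQ|\sigma|(\R^d)<\infty$. Define
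\[
S^\sigma u(r)=\sum_xu(x)\int\vartheta_\ell(Nr-x-s)\,\sigma_{\tau_x\omega}(ds).
\]
For $\sigma^0=\I(0\in\cC)\delta_0$ this is the local average $U(r)=\sum_xu(x)\vartheta_\ell(Nr-x)$, which is bounded uniformly in $N$ and $\ell$.

\begin{Le}\label{avg}
{\rm(i)} If $\EQ[\sigma(\R^d)]=0$, then a.s.\ $S^\sigma u$ is negligible.

{\rm(ii)} A.s.\ $\I(\lfloor Nr\rfloor\in\cC)\bigl(U(r)-m\,u(\lfloor Nr\rfloor)\bigr)$ is negligible.
\end{Le}

\begin{proof}
The measure $\sum_x|\sigma_{\tau_x\omega}|(\cdot-x)$ is stationary and gives mean mass $\EQ|\sigma|(\R^d)$ to $[0,1)^d$. So it is locally finite, $S^\sigma u$ is smooth, and the ergodic theorem gives
\begin{equation}\label{crude}
\limsup_N\sup_u\|S^\sigma u\|_{L^1(Q)}\le C_Q\,\EQ|\sigma|(\R^d)
\end{equation}
for every $\ell$, whatever the mean of $\sigma$.

Let $\sigma'$ be the restriction of $\sigma$ to $\{|s|\le L\}$ if $|\sigma|(\R^d)\le L$, and $0$ otherwise. Put $F=\sigma'(\R^d)$ and $y=\lfloor Nr\rfloor$. In $S^{\sigma'}u(r)$, first replace $\vartheta_\ell(Nr-x-s)$ by $\vartheta_\ell(y-x)$. Then replace $u$ by one of its values on $\cC\cap(y+\Lambda_\ell)$. This gives
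\[
|S^{\sigma'}u(r)|\le C_L\bigl(\ell^{-1}+\mathrm{osc}_\ell(y)\bigr)+K\Bigl|\sum_xF(\tau_x\omega)\vartheta_\ell(y-x)\Bigr| .
\]
Integrate over $Q$, and let $N\to\infty$ and then $\ell\to\infty$. By Lemma \ref{osc} and the ergodic theorem, the upper limit is at most $K|Q|\,|\EQ F|$. As $L\to\infty$, both $\EQ F$ and $\EQ|\sigma-\sigma'|(\R^d)$ tend to $0$. So (i) follows from \eqref{crude} applied to $\sigma-\sigma'$.

For $y\in\cC$ the same replacements give
\[
|U(r)-mu(y)|\le C\bigl(\ell^{-1}+\mathrm{osc}_\ell(y)\bigr)+K\Bigl|\sum_{x\in\cC}\vartheta_\ell(y-x)-m\Bigr|,
\]
and (ii) follows in the same way.
\end{proof}

The next lemma takes the place of a family of long paths. For a matrix field $\Theta$ we write $(\dv\Theta)_i=\sum_j\partial_j\Theta_{ij}$.

\begin{Le}\label{key}
Put $B(r)=\sum_xb(x)\vartheta_\ell(Nr-X(x))$. There is a smooth negligible matrix field $\Theta$ such that
\begin{equation}\label{keyeq}
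\cD\nabla U=B-\dv\Theta .
\end{equation}
\end{Le}

\begin{proof}
Spread the flux of each bond along a segment, by setting
\[
\sigma^{ij}=\frac12\sum_yJ_i(0,y)\bigl(X_j(y)-X_j(0)\bigr)\int_0^1\delta_{(1-t)X(0)+tX(y)}\,dt .
\]
Since $X(y)-X(0)=v^0(\omega,y)$, the Schwarz inequality gives $\EQ|\sigma^{ij}|(\R^d)<\infty$. By \eqref{Dij}, $\EQ[\sigma^{ij}(\R^d)]=m\cD_{ij}$. Lemma \ref{avg}(i), applied to $\sigma^{ij}-\cD_{ij}\sigma^0$, shows that $\Theta_{ij}:=S^{\sigma^{ij}}u-\cD_{ij}U$ is negligible.

Fix $r$ and put $h(x)=\vartheta_\ell(Nr-X(x))$. This function has finite support, so the sums below converge absolutely. Integrating the derivative of $\vartheta_\ell$ along each segment, and then using \eqref{flux}, we get
\begin{align*}
\sum_j\partial_jS^{\sigma^{ij}}u(r)&=\frac N2\sum_{x,y}u(x)J_i(x,y)[h(x)-h(y)]\\
&=\frac N2\sum_{x,y}h(x)J_i(x,y)[u(y)-u(x)]=B_i(r).\qedhere
\end{align*}
\end{proof}

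We now conclude. Let $\mathcal T_{ij}$ be the Fourier multiplier with symbol $\xi_i\xi_j/|\xi|^2$. The Calder\'on--Zygmund theorem for functions with values in a Hilbert space \cite[Chapter II, \S5]{St} gives
\begin{equation}\label{cz}
\bigl|\{r:|\mathcal T_{ij}f(r)|>s\}\bigr|\le C_d\,s^{-1}\|f\|_{L^1},\qquad f\in C_c^\infty(\R^d;\ell^2),\ s>0 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{mp}]
Let $Q=[-M-1,M+1)^d$, and let $\chi\in C_c^\infty(\R^d)$ equal $1$ on $Q+[-1,1]^d$. Since $\cD$ is invertible, \eqref{keyeq} gives $\nabla(\chi U)=B'+\dv\Theta'$, where
\[
B'=U\nabla\chi+\chi\cD^{-1}B+\cD^{-1}\Theta\nabla\chi,\qquad\Theta'=-\chi\cD^{-1}\Theta .
\]
By \eqref{subl}, \eqref{bb} and \eqref{crude}, $\limsup_N\sup_u\|B'\|_{L^1}\le C$, with $C$ independent of $\ell$. The field $\Theta'$ is negligible. Let $\Gamma$ be the fundamental solution of the Laplacian. All these fields are smooth and supported in the support of $\chi$, so
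\[
\chi U=U_1+U_2,\qquad U_1=\sum_i\partial_i\Gamma*B'_i,\qquad U_2=\sum_{i,j}\mathcal T_{ij}\Theta'_{ij}.
\]
Let $|h|_\infty\le\e\le1$. Since $\nabla\Gamma$ is locally integrable,
\[
\int_Q|U_1(r+h)-U_1(r)|\,dr\le\varpi(\e)\|B'\|_{L^1},
\]
where $\varpi$ depends only on $Q$ and $\chi$, and $\varpi(\e)\to0$ as $\e\to0$.

Put $s=\|\Theta'\|_{L^1}^{1/2}$. By \eqref{cz}, the set where $|U_2(r)|>s$ or $|U_2(r+h)|>s$ has measure at most $Cs$. On this set we use that $U$ is bounded. Hence
\[
\int_Q|U(r+h)-U(r)|\,dr\le\varpi(\e)\|B'\|_{L^1}+C\|\Theta'\|_{L^1}^{1/2}.
\]
Take $h=z/N$ with $z\in\Lambda_{\e N}$, so that $\lfloor N(r+h)\rfloor=\lfloor Nr\rfloor+z$. Use Lemma \ref{avg}(ii) at $r$ and at $r+h$, and let $N\to\infty$ and then $\ell\to\infty$. The upper limit in $N$ in Lemma \ref{mp}, which does not depend on $\ell$, is then at most $C\varpi(\e)/m$.
\end{proof}

\section{Proof of the homogenization estimates}\label{sHom}

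Under a second moment condition, the convergence of the resolvent in infinite volume is known \cite{F3,F4}. We have no such condition, so we give a direct proof by the usual variational method. Positivity of $\cD$ is not used in this section.

Let $G\in C_c^\infty(\R^d)$. Put
\[
G^p(x)=G(X^p(x)/N),\qquad\cE(G)=m\int\nabla G\cdot\cD\nabla G\,dr,\qquad\|u\|_*^2=\cE_N(u)+\|u\|_2^2 .
\]
By \eqref{subl}, $\|G^p-G\|_\infty\to0$ as $N\to\infty$. Also, if the cube $Q$ contains the support of $G$ in its interior, then $G^p$ vanishes outside $NQ$ for large $N$.

\begin{Le}\label{rec}
For a.e.\ $\omega$, all $G\in C_c^\infty(\R^d)$ and all $p$,
\begin{equation}\label{upper}
\limsup_N\frac{N^{2-d}}2\sum_{x,y\in\Z^d}c(x,y)\bigl(G^p(y)-G^p(x)\bigr)^2\le\sum_{i,j}\langle v^p_i,v^p_j\rangle\int\partial_iG\,\partial_jG\,dr .
\end{equation}
Moreover $\|G_N-G\|_2\to0$ and $\lim_p\limsup_N\|G_N-G^p\|_*=0$.
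\end{Le}

\begin{proof}
Write $D=X^p(y)-X^p(x)$. The bonds with $|D|>L$ contribute at most
\[
CN^{-d}\sum_{x\in NQ}\sum_yc(x,y)|D|^2\I(|D|>L)
\]
to the left side of \eqref{upper}. This vanishes as $N\to\infty$ and then $L\to\infty$. If $|D|\le L$, Taylor's formula gives
\[
N^2\bigl(G^p(y)-G^p(x)\bigr)^2\le\bigl(\nabla G(X^p(x)/N)\cdot D\bigr)^2+CL|D|^2/N,
\]
and for large $N$ only sites $x\in NQ$ contribute. The ergodic theorem now gives \eqref{upper}. By \eqref{Dij}, its right side is $\cE(G)+\delta_p$, with $\delta_p\to0$.

Put $F=G-\cA G$. The function $G_N$ minimizes $I(u)=\|u\|_*^2-2(u,F)$, and $I(u)-I(G_N)=\|u-G_N\|_*^2$. We have $\|G_N\|_*\le\|F\|_2$ and, by the maximum principle, $|G_N|\le\|F\|_\infty$. So Section \ref{sMP} applies to $u=G_N$. Integrate \eqref{keyeq} against $\nabla G$, and let $N\to\infty$ and then $\ell\to\infty$. Using \eqref{bb} to remove the smoothing, we get
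\[
N^{-d}\sum_x\nabla G(X(x)/N)\cdot b(x)=-(G_N,\cA G)+o(1).
\]
On the left side of \eqref{locen} use $a^2\ge2aa'-a'^2$, with
\[
a=N[u(y)-u(x)],\qquad a'=\nabla G(X(x)/N)\cdot v(\tau_x\omega,y-x).
\]
The previous identity and the ergodic theorem give
\[
\cE_N(G_N)\ge-2(G_N,\cA G)-\cE(G)+o(1).
\]
Consequently
\[
I(G_N)\ge\|G_N-G\|_2^2-\|G\|_2^2-\cE(G)+o(1).
\]
On the other hand, \eqref{upper} and $(G,\cA G)\to-\cE(G)$ give
\[
I(G^p)\le-\|G\|_2^2-\cE(G)+\delta_p+o(1).
\]
Subtracting, $\|G^p-G_N\|_*^2+\|G_N-G\|_2^2\le\delta_p+o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{hom}]
(i) Let $W$ minimize $\|\cdot\|_*$ among the functions equal to $1$ on $V_N\cap NQ$. Truncation shows that $0\le W\le1$. The function $\lambda=W-\LL_NW$ vanishes outside $NQ$. It is nonnegative in $NQ$, where $W$ is maximal. Thus $\LL_NW\le W$ and
\[
\|W\|_1=(\lambda,1)=(\lambda,W)=\|W\|_*^2 .
\]
Compare $W$ with $G^0$, where $G$ equals $1$ near the closure of $Q$. By \eqref{upper}, this bounds $\limsup_N\|W\|_1$. The bound is unchanged when $Q$ and $G$ are translated.

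For the tail, let $\chi$ be smooth with $\I_{[-1/2,1/2]^d}\le\chi\le\I_{[-1,1]^d}$. Take $G=\chi(\cdot/R)$ with $R$ large. For large $N$ we have $G^p=1$ on $NQ$, so $(W,1)=(\lambda,G^p)$. Also $(W,G-\cA G)=(\lambda,G_N)$. Hence
\begin{align*}
\|W\I_{\Lambda_{RN}^c}\|_1\le(W,1-G)&=(\lambda,G^p-G_N)-(W,\cA G)\\
&\le\|W\|_*\|G^p-G_N\|_*+CR^{-2}\|W\|_1 .
\end{align*}
Let $N$, then $p$, then $R$ tend to infinity, and use Lemma \ref{rec}.

(ii) Let $Q$ contain the support of $G$ in its interior. The maximum principle for $1-\LL_N$ outside $NQ$ gives $|G_N|\le\|G-\cA G\|_\infty W$. Put
\[
H_N=|G_N-G^0|+\|G^0-G\|_\infty W .
\]
For large $N$ we have $|G_N-G|\le H_N\le CW$. The energies of $G_N$, $G^0$ and $W$ are bounded, hence so is that of $H_N$. By Lemma \ref{rec}, $\|H_N\|_2\to0$. Together with the tail bound for $W$, this gives $\|H_N\|_1\to0$.
\end{proof}

\appendix

\section{Weak solutions}\label{aU}

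Under (H2), a linear change of variables turns $\cA$ into the Laplacian. For nonnegative data in $L^1\cap L^\infty$, the semigroup solutions of \eqref{pde} are weak solutions. They are ordered as their data and satisfy $0\le\rho\le\|\rho_0\|_\infty$ (see \cite{BeC,Va}). For bounded $\rho_0$, the increasing limit of the solutions with data $\rho_0\I_{[-R,R]^d}$ is a weak solution with the same bounds.

Uniqueness for bounded integrable solutions is due to Brezis and Crandall \cite{BC}. We need to compare a bounded solution with one that may be unbounded. The proof is a weighted form of Oleinik's argument (see \cite{Va}).

\begin{Le}\label{uniq}
Let $\cD$ be positive semidefinite. Let $\Phi$ be any nondecreasing Lipschitz function with $\Phi(0)=0$. Let $\rho,\varrho$ be weak solutions of \eqref{pde} on $[0,T]$ with the same datum. If $\rho$ is bounded and $\varrho$ satisfies \eqref{growth}, then $\rho=\varrho$ a.e.
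\end{Le}

For two bounded solutions it suffices that $\Phi$ be locally Lipschitz, since $\Phi$ may be changed outside their range.

\begin{proof}
Let $L>0$ be a Lipschitz constant of $\Phi$. Mollify in space, setting
\[
w=(\varrho-\rho)*\vartheta_\e,\qquad z=(\Phi(\varrho)-\Phi(\rho))*\vartheta_\e,\qquad O_t=\int_0^tz_s\,ds .
\]
Then $w_t=\cA O_t$ for a.e.\ $t$. By \eqref{growth}, these functions and their space derivatives grow at most polynomially, with constants integrable in time for $w,z$ and bounded in time for $O$.

Let $\theta(r)=\exp(-\sqrt{1+|r|^2})$, so that $|\nabla\theta|\le\theta$. The function $E(t)=\int\theta\,\nabla O_t\cdot\cD\nabla O_t\,dr$ is absolutely continuous, $E(0)=0$, and
\[
\tfrac12E'=-\int\theta zw\,dr-\int z\,\nabla\theta\cdot\cD\nabla O\,dr\le-\int\theta z\,(w-z/L)\,dr+CE .
\]
By Gronwall's lemma,
\[
\sup_{t\le T}E(t)\le C\int_0^T\!\int\theta\,[z(w-z/L)]_-\,dr\,dt,
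\]
with $C$ independent of $\e$.

Both $\Phi$ and $\id-\Phi/L$ are nonnegative and nondecreasing, and $\rho$ is bounded. So the factors $z$ and $w-z/L$ are bounded below uniformly in $\e$. As $\e\to0$ they converge in $L^1(\theta\,dr\,dt)$ to functions whose product is nonnegative. The lower bounds give
\[
[z(w-z/L)]_-\le C\bigl(|z|+|w-z/L|\bigr).
\]
By Vitali's theorem, $\sup_tE(t)\to0$. Hence $w=\cA O$ tends to $0$ in the sense of distributions.
\end{proof}

\section{The dynamics in infinite volume}\label{aDyn}

\begin{Pro}
Assume {\rm(H1)} and that \eqref{var} is finite. For a.e.\ $\omega$ and every $N$ the following holds. In cases {\rm(A)} and {\rm(B)}, $\PP^n_{\omega,\mu^N}$ converges as $n\to\infty$. Its limit is the law of the increasing limit, as $k\to\infty$, of the finite particle systems on $\cC$ started from $\eta_0\I_{\Lambda_k}$. In case {\rm(C)} the laws are tight, and each limit point solves the martingale problem for $N^2\cL^\infty$ on bounded local functions.
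\end{Pro}

The increasing limit is the standard construction for monotone rates (cf.\ \cite{AAJ}). In the setting of \cite{Fa} it is the process of Andjel \cite{An}, whose law depends continuously on the initial configuration in a weighted $\ell^1$ norm.

\begin{proof}
We first show that the walk with rates $c$ does not explode. Let $h(x)$ be the Laplace transform at $1$ of its explosion time from $x$. Then $0\le h\le1$ and $\sum_yc(x,y)[h(y)-h(x)]=h(x)$. For finitely supported $f$, multiplication by $f^2h$ and summation by parts give
\[
\sum_xf(x)^2h(x)^2\le\tfrac12\sum_{x,y}c(x,y)(f(y)-f(x))^2 .
\]
Take $f=G^0$ and let the scale tend to infinity. By \eqref{upper} and the ergodic theorem, $\EQ[h(0)^2]=0$. In a system of $j$ particles, each one follows this walk at speed at most $N^2\max_{i\le j}g(i)$. So finite systems do not explode either.

Consider cases (A) and (B). In the basic coupling, let $\eta^{n,k}$ have generator $N^2\cL^n$ and start from $\eta_0\I_{\Lambda_k}$, where $k\le n$. Let $p_k(y,t)$ be the probability that the walk with rates $N^2c$ started at $y$ visits $\Lambda_k^c$ by time $t$. It tends to $0$ as $k\to\infty$.

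A first discrepancy between $\eta^{n,n}$ and $\eta^{n,k}$ at a site $x\in\Lambda_k$ requires a jump into $x$ made by the larger process alone. By Lemma \ref{comp}, the mean number of such jumps up to time $T$ is at most
\[
N^2\sum_yc(x,y)\bigl[aT+CLT\,p_k(y,LT)\bigr].
\]
Here $a$ can be taken arbitrarily small, with $L$ depending on $a$. So the probability of a discrepancy at $x$ tends to $0$ as $k\to\infty$, uniformly in $n$. For fixed $k$, a.s.\ $\eta^{n,k}=\eta^{\infty,k}$ on $[0,T]$ for all large $n$. Since $\eta^{n,k}\le\eta^{n,k'}\le\eta^{n,n}$ for $k\le k'\le n$, the increasing sequence of paths $\eta^{\infty,k}(x)$ on $[0,T]$ is a.s.\ eventually constant. Its limit agrees with $\eta^{n,n}(x)$ on $[0,T]$ with probability tending to $1$.

In case (C), with $N$ fixed, the entropy inequality shows that $\eta_t(y)$ is uniformly integrable over $n,t,y$. Hence so is the rate $N^2\sum_yc(x,y)[g(\eta_t(x))+g(\eta_t(y))]$ for each $x$, and the tails of this series are uniformly small in mean. This gives Aldous' criterion for each coordinate. It also allows us to pass to the limit in Dynkin's martingales.
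\end{proof}

\section{Singular diffusion matrices}

\begin{proof}[Proof of Proposition \ref{sharp}]
If $\phi$ were linear near $0$, then $Z$ would be an exponential and $g$ would be linear. So the analytic function $\Psi(s)=\Phi(s)-2\Phi(s/2)$ does not vanish identically near $0$. Choose $s_0>0$ such that $\Psi\neq0$ on $(0,s_0]$.

Fix a typical $\omega$. Suppose that for all data as in case (A) the conclusion of Theorem \ref{main} holds with some bounded weak solution. Let $\rho_0=s_0\I_{[0,1]^d}$, choose $a\in\ker\cD\setminus\{0\}$, and put $\theta_p(r)=\I(\sin(p\,a\cdot r)>0)$. Let $\mu^N$ and $\mu^{N,p}$ be the product measures with equilibrium marginals of densities $\rho_0(x/N)/m$ and $(\theta_p\rho_0)(x/N)/m$. They have profiles $\rho_0$ and $\theta_p\rho_0$, and all are dominated by $\nu_{s_0/m}$.

Let $\rho$ be the limit for $\mu^N$. Domination gives $\rho\le s_0$, and conservation of particles gives $\rho_t\in L^1$. The operator $\cA$ commutes with multiplication by smooth functions of $a\cdot r$, and $\Phi(\theta_p\rho)=\theta_p\Phi(\rho)$. Approximating $\theta_p$ by such functions, we see that $\theta_p\rho$ is a bounded weak solution. By Lemma \ref{uniq} it is the limit for $\mu^{N,p}$.

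Now $\theta_p\to1/2$ in the weak-$*$ topology. If $p_N\to\infty$ slowly enough, then starting from $\mu^{N,p_N}$ we have $\pi_t^N\to\frac12\rho_t\,dr$ in probability at all rational $t\ge0$. These laws are again as in case (A). By our supposition and weak continuity in time, $\rho/2$ is also a weak solution.

Comparing the two equations gives $\cA\Psi(\rho_t)=0$ for a.e.\ $t$. The function $\Psi(\rho_t)$ is integrable, and its Fourier transform vanishes outside the proper subspace $\ker\cD$. Hence $\Psi(\rho_t)=0$, and so $\rho_t=0$ for a.e.\ $t$. This contradicts weak continuity at $t=0$.
\end{proof}

\end{document}
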